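\documentclass[11pt]{amsart}
\usepackage{enumitem,amssymb}

\newtheorem*{COR}{Corollary}
\newtheorem*{MAIN}{Main Theorem}
\newtheorem*{FP}{Friedman Property}
\newtheorem*{SFP}{Strong Friedman Property}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{goal}[theorem]{Goal}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\br{\blacktriangleright}
\def\s{\subseteq}
\def\forces{\Vdash}
\newcommand{\sch}{\textsf{\textup{SCH}}}
\newcommand{\mm}{\textsf{\textup{MM}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\res}{\mathbin\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
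\DeclareMathOperator{\col}{Col}

\title[Friedman's property and SCH]{Friedman's property and\\ the failure of SCH at $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foreman, Magidor and Shelah derived the singular cardinal hypothesis from Martin's Maximum by way of a simultaneous form of Friedman's property. We prove that Friedman's property itself does not suffice. From an extendible cardinal, we obtain a model in which $\aleph_\omega$ is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+2}$, and, for every regular $\nu\ge\omega_2$, every stationary subset of $E^\nu_\omega$ contains a closed copy of $\omega_1$. The simultaneous form holds in this model for finitely many stationary sets at a time, which is best possible. The proof adapts the method of Poveda, Rinot and Sinapova for shooting clubs along the layers of a Prikry-type forcing.
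\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Many compactness principles imply the singular cardinal hypothesis ($\sch$). Among them are Martin's Maximum ($\mm$) \cite{FMS}, the proper forcing axiom \cite{Viale}, the reflection of stationary sets of countable sets \cite{Sh794}, and semistationary reflection \cite{SV}. The original proof from $\mm$ revolves around the following principle, which grew out of \cite{Friedman} (see \cite{Jakob} for a recent study).

\begin{FP} For every regular $\nu\ge\omega_2$, every stationary subset of $E^\nu_\omega$ contains the range of a normal function $h:\omega_1\rightarrow\nu$.
\end{FP}

What that proof actually uses is a version for several sets at once. Let us say that a family $\mathcal S$ of subsets of $\nu$ is a \emph{Friedman family} iff for every sequence $\langle S_n\mid n<\omega\rangle$ of members of $\mathcal S$, possibly with repetitions, and every partition $\langle D_n\mid n<\omega\rangle$ of $\omega_1$ into stationary sets, there is a normal function $h:\omega_1\rightarrow\nu$ such that $h[D_n]\s S_n$ for all $n<\omega$.

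\begin{SFP} For every regular $\nu\ge\omega_2$, the stationary subsets of $E^\nu_\omega$ form a Friedman family.
\end{SFP}

The strong property implies that $\nu^{\aleph_0}=\nu$ for every regular $\nu\ge\omega_2$, and hence it implies $\sch$. Does the Friedman Property already imply $\sch$? The question is implicit in \cite{FMS} and, to the best of our knowledge, has remained open. In this paper, we answer it in the negative.

The closest earlier results concern a weaker conclusion, stationary reflection, at a single cardinal. The compatibility of $2^\kappa>\kappa^+$, for a singular strong limit $\kappa$, with reflection at $\kappa^+$ originates in Sharon's thesis \cite{AS}. It was taken up by Poveda, Rinot and Sinapova \cite{partI,partII}, by Ben-Neria, Hayut and Unger \cite{BHU}, and by Gitik \cite{Gitik}. The cases $\kappa=\aleph_\omega$ and $\kappa=\aleph_{\omega_1}$ are treated in \cite{partIII} and \cite{BS}. Here we need closed copies of $\omega_1$, and we need them at every regular cardinal. Note that after Prikry forcing at a measurable $\rho$, the ordinals of ground model cofinality $\rho$ form a counterexample at every regular cardinal above $\rho$.

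\begin{MAIN} If there is an extendible cardinal, then there is a forcing extension in which all of the following hold:
\begin{enumerate}
\item $2^{\aleph_n}=\aleph_{n+1}$ for $1\le n<\omega$, and $2^{\aleph_\omega}=\aleph_{\omega+2}$;
\item for every regular $\nu\ge\omega_2$, every family of at most $\aleph_\omega$ many stationary subsets of $E^\nu_\omega$ is the union of an increasing $\omega$-sequence of Friedman families;
\item every finite family of stationary subsets of $\aleph_{\omega+1}$ reflects simultaneously.
\end{enumerate}
\end{MAIN}

\begin{COR} Relative to an extendible cardinal, the Friedman Property does not imply $\sch$. Neither does the restriction of the Strong Friedman Property to finite families.
\end{COR}

Clause~(2) is sharp. In the presence of Clause~(1), the countable union cannot be dispensed with, and $\aleph_\omega$ cannot be replaced by $\aleph_{\omega+1}$ (see Proposition~\ref{sharp}).

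\medskip

The main idea is taken from the iteration scheme of \cite{partII}. A Prikry-type forcing $\PP$ splits into \emph{layers}, the $k^{th}$ of which consists of the conditions of length $k$. The layers are highly closed, so a compactness principle that is destroyed by $\PP$ may survive in the extension by each layer. A $\PP$-name for a set of ordinals has a \emph{trace} on each layer, and the traces of a counterexample to the principle are avoided by clubs $\dot C_k$. One then shoots a club by closed bounded sets whose maximum is forced into $\dot C_k$ for all $k$ beyond some finite delay. This requirement keeps the layers closed, and the Prikry property is recovered by diagonalizing over all extensions of a given length.

We change the implementation in two ways. First, in \cite{partII} the closed set varies with the stem. We cannot allow this here. A closed set that varies with the stem can record any one of the new $\omega$-sequences, and a generic club that records all of them would collapse $2^{\aleph_\omega}$. Our closed sets therefore do not depend on the stem. Diagonalization remains possible because we demand that new points stay in $\dot C_k$ under small alterations of the stem, which we call \emph{patches}. Because of this change, we prove all that we need from scratch.

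Second, we work over a model of $\mm$ in which the singular cardinal is already $\aleph_\omega$. The first step of the iteration is the extender based forcing of Gitik and Magidor \cite{GM}, written with ultrafilters on sets of functions as in \cite{Mer}. The extenders are replaced by generic ones, which are added by closed forcing in the manner of Laver and of \cite{GJM}.

\subsection{Organization of this paper}
In Section~\ref{secground}, we prepare the ground model and describe the first step of the iteration. In Section~\ref{seciteration}, we define the iteration and establish its properties. In Section~\ref{secapplication}, we prove the Main Theorem.

\subsection{Notation and conventions}
We write $q\le p$ when $q$ is the stronger condition. A poset is \emph{$\chi$-directed-closed} iff each of its directed subsets of size less than $\chi$ has a lower bound. For a set of ordinals $I$, $\col(\chi,I)$ consists of the partial functions $u$ on $\chi\times I$ of size less than $\chi$ such that $u(i,\xi)<\xi$. The set of $\alpha<\nu$ of cofinality $\chi$ is $E^\nu_\chi$, and $E^\nu_{\le\chi}$ is the set of limit $\alpha<\nu$ of cofinality at most $\chi$. A function is \emph{normal} iff it is strictly increasing and continuous. A \emph{closed bounded} set is either empty or has a maximum. A family of sets \emph{reflects simultaneously} iff there is an ordinal of uncountable cofinality in which all of them are stationary.

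\section{The ground model and the base forcing}\label{secground}

\subsection{Friedman families}
We use $\mm$ through the following two results.

\begin{fact}\label{mmfact}\hfill
\begin{enumerate}
\item \textup{(\cite{FMS}; see also \cite{FJ})} $\mm$ implies $2^{\aleph_1}=\aleph_2$ and the Strong Friedman Property. If $\delta$ is supercompact, then a poset of size $\delta$ forces $\mm$ and $\delta=\omega_2$.
\item \textup{(\cite{Larson})} $\mm$ is preserved by $\omega_2$-directed-closed forcing.
\end{enumerate}
\end{fact}

The next argument is the one from \cite{FMS}.

\begin{prop}\label{sharp} Let $\nu\ge\omega_2$ be regular. If $\mathcal S$ is an infinite Friedman family of pairwise disjoint subsets of $\nu$, then $|\mathcal S|^{\aleph_0}\le\nu$.
\end{prop}
\begin{proof} Fix a partition of $\omega_1$ into $\omega$ many stationary sets. Given a countably infinite $X\s\mathcal S$, obtain $h$ from an enumeration of $X$, and let $\delta_X:=\sup h[\omega_1]<\nu$. A member of $\mathcal S$ is stationary in $\delta_X$ iff it belongs to $X$. So $X\mapsto\delta_X$ is injective.
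\end{proof}

Thus, if $\aleph_\omega^{\aleph_0}>\aleph_{\omega+1}$, then no family of $\aleph_\omega$ many disjoint stationary subsets of $E^{\aleph_{\omega+1}}_\omega$ is a Friedman family. Consequently, no such family of size $\aleph_{\omega+1}$ is a countable union of Friedman families.

\subsection{Generic extenders}

\begin{setup}\label{setup}
Denote $\theta_n:=\aleph_{3n+2}$, $\kappa_n:=\aleph_{3n+3}$, $\kappa:=\aleph_\omega$ and $\mu:=\aleph_{\omega+1}$, so that $\theta_{n+1}=\kappa_n^{++}$. Let $\lambda$ be an inaccessible cardinal, and let $\LL_n:=\col(\theta_n,[\kappa_n,\lambda))$. We assume the following about the universe $V$.
\begin{enumerate}[label=(\Alph*)]
\item $\mm$ holds, and $2^{\aleph_n}=\aleph_{n+1}$ for $1\le n<\omega$.
\item There are $\LL_n$-names $\dot U_n(a)$, for $n<\omega$ and $a\in[\lambda]^{<\theta_n}$, for which it is forced that:
\begin{itemize}
\item $\dot U_n(a)$ is an ultrafilter of the algebra $\mathcal P({}^a\kappa_n)^V$ containing the set of injections;
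\item $\dot U_n(a)$ is closed under intersections of sequences from $V$ of length less than $\kappa_n$;
\item for $a\s b$, $X\in\dot U_n(a)$ iff $\{x\in{}^b\kappa_n\mid x\res a\in X\}\in\dot U_n(b)$.
\end{itemize}
\item For every $n<\omega$, in every $\theta_{n+1}$-directed-closed forcing extension, every finite family of stationary subsets of $E^{\theta_{n+1}}_{\le\kappa_n}$ reflects simultaneously.
\end{enumerate}
\end{setup}

Assumption (C) is needed only for Clause~(3) of the Main Theorem.

\begin{lemma}\label{ground} If $\lambda$ is extendible, then Setup~\ref{setup} holds in a forcing extension.
\end{lemma}
\begin{proof} Call the ground model $W$. A cardinal $\rho$ is \emph{superstrong with target $\lambda$} iff there is $j:W\rightarrow M$ with critical point $\rho$ such that $j(\rho)=\lambda$ and $W_\lambda\s M$. Passing to the derived extender, we may assume that every element of $M$ has the form $j(f)(x)$ with $\dom(f)=W_\rho$ and $x\in W_\lambda$. As $\lambda$ is regular, $M$ is then closed under $\rho$-sequences.

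The extendible cardinal $\lambda$ is a limit of supercompact cardinals \cite[\S23]{Kan}. It is also a limit of cardinals that are superstrong with target $\lambda$. Indeed, if $i:W_{\lambda+1}\rightarrow W_{\lambda'+1}$ has critical point $\lambda$, then the extender derived from $i$ witnesses in $W_{\lambda'+1}$ that $\lambda$ is superstrong with target $i(\lambda)$, and this reflects (cf.~\cite[\S26]{Kan}).

Pick $\theta_0<\kappa_0<\theta_1<\kappa_1<\cdots<\lambda$ such that each $\theta_n$ is supercompact and each $\kappa_n$ is superstrong with target $\lambda$. Force $\mm$ using $\theta_0$, and then force with the full support iteration
$$\col(\theta_0,{<}\kappa_0)*\col(\kappa_0^+,{<}\theta_1)*\col(\theta_1,{<}\kappa_1)*\col(\kappa_1^+,{<}\theta_2)*\cdots.$$
Let $V$ be the resulting model. By the usual analysis of the L\'evy collapse, the cardinals and their powers are as required, and $\lambda$ remains inaccessible. By Fact~\ref{mmfact}(2), $\mm$ holds. This gives (A).

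(B) Fix $n$. Let $W'$ be the model just before $\col(\theta_n,{<}\kappa_n)$ is forced, and let $K$ be the generic for this collapse. Then $V$ has the same sequences of ordinals of length less than $\theta_n$ as $W'$, and the same sequences of length $\kappa_n$ as $W'[K]$. As $W'$ is a small extension of $W$, it has an embedding $j:W'\rightarrow M$ with critical point $\kappa_n$ such that $j(\kappa_n)=\lambda$ and $M$ is closed under $\kappa_n$-sequences. In particular,
$$j(\col(\theta_n,{<}\kappa_n))\cong\col(\theta_n,{<}\kappa_n)\times\LL_n.$$
If $H$ is $\LL_n$-generic over $V$, then $j$ lifts to $j:W'[K]\rightarrow M[K\times H]$.

Let $a\in[\lambda]^{<\theta_n}$. Then $j(a)=j[a]$, and $x_a:=(j\res a)^{-1}$ is an injection from $j(a)$ to $j(\kappa_n)$ lying in $M$. Since $|{}^a\kappa_n|\le\kappa_n$, all subsets of ${}^a\kappa_n$ in $V$, and all sequences in $V$ of fewer than $\kappa_n$ such subsets, belong to $W'[K]$. Let $U_n(a):=\{X\mid x_a\in j(X)\}$. The first two requirements are clear, and the third holds because $x_b\res j(a)=x_a$.

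(C) This is the argument of Baumgartner and Magidor (see \cite{Mag}). Write $\rho:=\kappa_n^+$ and $\theta:=\the_{n+1}$. Let $W'$ now be the model just before $\col(\rho,{<}\theta)$ is forced. The extension in question has the form $W'[K][H]$, where $K$ is generic for this collapse and $H$ is generic for a $\theta$-directed-closed poset $\mathbb R\in W'[K]$. Let $j:W'\rightarrow M$ witness a large enough degree of supercompactness of $\theta$.

By the absorption property of the L\'evy collapse \cite[\S14]{Cum}, a $\rho$-closed forcing over $W'[K][H]$ adds a generic $K^*\supseteq K$ for $j(\col(\rho,{<}\theta))$ with $H\in M[K^*]$. Then $j[H]$ has a lower bound in $j(\mathbb R)$. Forcing below that bound, which is again $\rho$-closed, lifts $j$ to $W'[K][H]$. Stationary subsets of $E^{\rho^+}_{\le\kappa_n}$ are preserved by $\rho$-closed forcing, since $E^{\rho^+}_{\le\kappa_n}$ is approachable \cite[\S4]{Sh351}. So for each such set $S$, the target model satisfies that $j(S)\cap\theta=S$ is stationary in $\theta$ and that $\cf(\theta)=\rho$. Now use elementarity.
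\end{proof}

From now on, we work in a model $V$ of Setup~\ref{setup}.

\subsection{The base forcing}

\begin{definition}\label{defQ} A condition $p$ in $\QQ$ consists of the following:
\begin{itemize}
\item a \emph{length} $\ell(p)<\omega$, and a condition $g^p\in\col(\mu,{<}\lambda)$;
\item for every $j<\omega$, a partial function $f^p_j$ from $\lambda$ to $\kappa_j$ of size at most $\kappa$;
\item for every $j\ge\ell(p)$, a set $a^p_j\in[\lambda]^{<\theta_j}$ with $a^p_j\cap\dom(f^p_j)=\emptyset$ and $a_j^p\s a_{j+1}^p$;
\item for every $j\ge\ell(p)$, a set $A^p_j$ of injections from $a^p_j$ to $\kappa_j$, and a condition $u^p_j\in\LL_j$ forcing that $A^p_j\in\dot U_j(a^p_j)$.
\end{itemize}
We let $q\le p$ iff $\ell(q)\ge\ell(p)$, $g^q\supseteq g^p$, $f^q_j\supseteq f^p_j$ for all $j$, and:
\begin{itemize}
\item if $\ell(p)\le j<\ell(q)$, then $f^q_j\res a^p_j\in A^p_j$;
\item if $j\ge\ell(q)$, then $a^q_j\supseteq a^p_j$, $u^q_j\supseteq u^p_j$, and $x\res a^p_j\in A^p_j$ for all $x\in A^q_j$.
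\end{itemize}
We write $q\le^*p$, and call $q$ a \emph{direct} extension of $p$, iff $q\le p$ and $\ell(q)=\ell(p)$.
\end{definition}

\begin{lemma}\label{Qclosed} Every directed set $D\s\QQ$ of fewer than $\theta_n$ conditions of length $n$ has a lower bound of length $n$ whose components $g,f_j,a_j,u_j$ are the unions of those in $D$.
\end{lemma}
\begin{proof} Take these unions. By directedness, $a_j\cap\dom(f_j)=\emptyset$. Let $A_j$ be the set of injections $x:a_j\rightarrow\kappa_j$ such that $x\res a^p_j\in A^p_j$ for all $p\in D$. By Setup~\ref{setup}(B), $u_j$ forces that $A_j\in\dot U_j(a_j)$.
\end{proof}

\begin{lemma}\label{homog} Let $p\in\QQ$. For each $k\ge\ell(p)$, let $d_k$ be a coloring of $\prod_{\ell(p)\le j<k}A^p_j$ with finitely many colors. Then there is $q\le^*p$, differing from $p$ only in the components $u_j$ and $A_j$, such that each $d_k$ is constant on $\prod_{\ell(p)\le j<k}A^q_j$.
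\end{lemma}
\begin{proof} By Lemma~\ref{Qclosed}, it is enough to handle a single $k$. We use induction on $k$. Let $k=j+1>\ell(p)$. Each $y\in\prod_{\ell(p)\le i<j}A^p_i$ induces a finite partition of $A^p_j$, and there are fewer than $\theta_j$ such $y$. As $\LL_j$ is $\theta_j$-closed, a single $u\le u^p_j$ decides, for every $y$, which cell $B_y$ belongs to $\dot U_j(a^p_j)$. Replace $(u^p_j,A^p_j)$ by $(u,\bigcap_yB_y)$. The color now depends on $y$ alone, and the induction hypothesis applies.
\end{proof}

\section{The iteration}\label{seciteration}

\begin{goal}\label{goal} We shall enlarge $\QQ$ to a forcing $\PP$ whose layers $\PP_k$ satisfy the following:
\begin{enumerate}[label=(\roman*)]
\item $\PP_k$ is $\theta_k$-directed-closed;
\item $\PP$ adds no bounded subsets of $\kappa$, preserves $\mu$, and forces $2^\kappa=\mu^+$;
\item given $\PP_k$-names $\dot C_k$ for clubs in $\mu$, $\PP$ adds a club each of whose points is forced into $\dot C_k$ for all large $k$.
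\end{enumerate}
\end{goal}

\subsection{Defining the iteration}
The names $\dot C_k$ will affect only the ordering, so we can describe the conditions in advance.

\begin{definition} Let $\xi\le\lambda$. An element $p$ of $P^\xi$ consists of a condition in $\QQ$, whose components are denoted as before, together with:
\begin{itemize}
\item a set $s^p\s\xi$;
\item for each $\zeta\in s^p$, a closed bounded set $c^p_\zeta\s\mu$ and an integer $m^p_\zeta\ge\ell(p)$, called the \emph{delay} at $\zeta$.
\end{itemize}
We require that $|\{\zeta\in s^p\mid m^p_\zeta\le k\}|<\theta_k$ for every $k<\omega$. For $\zeta\le\xi$, we obtain $p\res\zeta\in P^\zeta$ by replacing $s^p$ with $s^p\cap\zeta$.
\end{definition}

\begin{definition}[Patches] A \emph{$k$-patch on $a$} is a sequence $\sigma=\langle\sigma_j\mid j<k\rangle$, where each $\sigma_j$ is a partial function from $a$ to $\kappa_j$ of size less than $\theta_j$. For $p\in P^\xi$ with $\ell(p)\le k$, we obtain $p[k,\sigma]\in P^\xi$ as follows:
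\begin{itemize}
\item the length becomes $k$, and $a^p_j,A^p_j,u^p_j$ are discarded for $j<k$;
\item for $j<k$, $f^p_j$ is replaced by $\sigma_j\cup(f^p_j\res(\lambda\setminus\dom(\sigma_j)))$;
\item each delay $m^p_\zeta$ is replaced by $\max\{m^p_\zeta,k\}$.
\end{itemize}
If all the $\sigma_j$ are empty, we write $p[k]$.
\end{definition}

In general, $p[k,\sigma]$ will not extend $p$. If $|a|<\theta_k$, then there are fewer than $\theta_k$ many $k$-patches on $a$. Indeed, for $k>0$ their number is at most $(\kappa_{k-1}^+)^{\theta_{k-1}}=\kappa_{k-1}^+$.

Fix a map $\psi:\lambda\rightarrow H_\lambda$ that attains every value cofinally often. By recursion on $\xi\le\lambda$, we define an ordering of $P^\xi$ and, if $\xi<\lambda$, a sequence of names $\langle\dot C^\xi_k\mid k<\omega\rangle$. The resulting forcing is denoted by $\PP^\xi$. Its \emph{$k^{th}$ layer} $\PP^\xi_k$ is the suborder of conditions of length $k$. Suppose that all this has been defined for every $\zeta<\xi$.

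\begin{definition}[Safety] Let $q\in P^\xi$, $\zeta<\xi$, $k\ge\ell(q)$ and $a\s\lambda$. An ordinal $\alpha<\mu$ is \emph{$(\zeta,k,a)$-safe for $q$} iff, for every $k$-patch $\sigma$ on $a$,
$$(q\res\zeta)[k,\sigma]\forces_{\PP^\zeta_k}\check\alpha\in\dot C^\zeta_k.$$
\end{definition}

\begin{definition}\label{order} For $p,q\in P^\xi$, we let $q\le p$ iff all of the following hold:
\begin{enumerate}[label=(\alph*)]
\item the $\QQ$-part of $q$ extends that of $p$;
\item $s^q\supseteq s^p$ and, for every $\zeta\in s^p$, $c^q_\zeta$ end-extends $c^p_\zeta$ and $m^q_\zeta\le\max\{m^p_\zeta,\ell(q)\}$;
\item for all $\zeta\in s^p$ and $\alpha\in c^q_\zeta\setminus c^p_\zeta$, the ordinal $\alpha$ is $(\zeta,k,a^p_k)$-safe for $q$ for all sufficiently large $k$. If $\alpha=\max(c^q_\zeta)$, then this holds for all $k\ge\max\{m^p_\zeta,\ell(q)\}$.
\end{enumerate}
As before, $q\le^*p$ means that $q\le p$ and $\ell(q)=\ell(p)$.
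\end{definition}

Finally, suppose that $\xi<\lambda$. If $\psi(\xi)$ is a sequence whose $k^{th}$ term is a $\PP^\xi_k$-name for a club in the ordinal $\mu$, for every $k<\omega$, then let $\langle\dot C^\xi_k\mid k<\omega\rangle:=\psi(\xi)$. Otherwise, let $\dot C^\xi_k:=\check\mu$ for all $k$.

\begin{remark}\label{trivia} Safety at $\zeta$ depends only on $q\res\zeta$, and it passes from $a$ to the subsets of $a$. In particular, $q\le p$ implies $q\res\zeta\le p\res\zeta$, and $\PP^\zeta$ is a suborder of $\PP^\xi$. Clause~(c) is vacuous if $c^q_\zeta=c^p_\zeta$ for all $\zeta\in s^p$. Clauses (b) and (c) do not mention the functions $f^p_j$.
\end{remark}

\subsection{Verification}
The first lemma shows, along the recursion, that each $\PP^\xi$ is a notion of forcing.

\begin{lemma}\label{basic} Let $\xi\le\lambda$ and $p,q\in P^\xi$.
\begin{enumerate}
\item If $q\le p$, $k\ge\ell(q)$ and $\sigma$ is a $k$-patch on $a^p_k$, then $q[k,\sigma]\le^*p[k,\sigma]$.
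\item Suppose that $\zeta<\xi$, $q\res\zeta\le p\res\zeta$, $k\ge\ell(q)$ and $a\s a^p_k$. If $\alpha$ is $(\zeta,k,a)$-safe for $p$, then it is $(\zeta,k,a)$-safe for $q$.
\item The ordering of $\PP^\xi$ is transitive.
\end{enumerate}
\end{lemma}
\begin{proof} By induction on $\xi$.

(1) Clauses (a) and (b) of Definition~\ref{order} are immediate. For Clause~(c), let $k'\ge k$ and let $\tau$ be a $k'$-patch on $a^p_{k'}$. Then $q[k,\sigma][k',\tau]=q[k',\tau']$, where $\tau'$ is obtained by writing $\tau$ over $\sigma$. As $a^p_k\s a^p_{k'}$, $\tau'$ is again a $k'$-patch on $a^p_{k'}$. So whatever is $(\zeta,k',a^p_{k'})$-safe for $q$ is also safe for $q[k,\sigma]$.

(2) Apply (1) to $q\res\zeta\le p\res\zeta$.

(3) Let $r\le q\le p$. Only Clause~(c) needs an argument. Let $\zeta\in s^p$ and $\alpha\in c^r_\zeta\setminus c^p_\zeta$.

$\br$ If $\alpha\in c^q_\zeta$, use $q\le p$ together with (2). Note that if $\alpha$ is the maximum of $c^r_\zeta$, then it is also the maximum of $c^q_\zeta$.

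$\br$ If $\alpha\notin c^q_\zeta$, use $r\le q$. Here $a^p_k\s a^q_k$ for all $k\ge\ell(r)$, and $\max\{m^q_\zeta,\ell(r)\}\le\max\{m^p_\zeta,\ell(r)\}$.
\end{proof}

The next lemma plays the role of the forking projections of \cite{partI,partII}. For $p\in P^\xi$, $\zeta\le\xi$ and $r\le^*p\res\zeta$ in $\PP^\zeta$, let $r*p$ be the condition obtained by appending to $r$ the data $(c^p_\eta,m^p_\eta)$ for all $\eta\in s^p\setminus\zeta$.

\begin{lemma}\label{fork} In this situation:
\begin{enumerate}
\item $r*p$ is a direct extension of both $p$ and $r$. Hence $\PP^\zeta_k$ is a complete suborder of $\PP^\xi_k$.
\item Suppose that $\zeta\in s^p$, and that $\alpha>\sup(c^p_\zeta)$ is $(\zeta,k,a^p_k)$-safe for $r$ for all $k\ge\ell(p)$. Modify $r*p$ by adding $\alpha$ to $c^p_\zeta$ and setting the delay at $\zeta$ to $\ell(p)$. The result is a direct extension of $p$.
\end{enumerate}
\end{lemma}
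\begin{proof} Below $\zeta$, Clause~(c) is inherited from $r\le p\res\zeta$. From $\zeta$ on, there are no new points other than $\alpha$.
\end{proof}

\begin{lemma}\label{closed} For all $\xi\le\lambda$ and $n<\omega$, $\PP^\xi_n$ is $\theta_n$-directed-closed. The $\QQ$-part of the lower bound may be taken as in Lemma~\ref{Qclosed}.
\end{lemma}
\begin{proof} Let $D$ be directed and of size less than $\theta_n$. Define $q$ as follows. Its $\QQ$-part is given by Lemma~\ref{Qclosed}, and $s^q:=\bigcup_{p\in D}s^p$. For $\zeta\in s^q$, $m^q_\zeta$ is the least delay at $\zeta$ occurring in $D$, and $c^q_\zeta$ is the closure of the union of the sets $c^p_\zeta$. Since $\mu$ and the $\theta_k$ are regular, $q\in P^\xi$.

We show by induction on $\eta\le\xi$ that $q\res\eta\le p\res\eta$ for all $p\in D$. Let $p\in D$, $\zeta\in s^p\cap\eta$ and $\alpha\in c^q_\zeta\setminus c^p_\zeta$.

$\br$ Suppose that $\alpha\in c^{p'}_\zeta$ for some $p'\in D$. We may assume that $p'\le p$. By the induction hypothesis and Lemma~\ref{basic}(2), the required safety passes from $p'$ to $q$.

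$\br$ Otherwise, $\alpha$ is a limit of ordinals $\max(c^{p'}_\zeta)\notin c^p_\zeta$ with $p'\in D$ and $p'\le p$. As in the previous case, each of these is $(\zeta,k,a^p_k)$-safe for $q$ for all $k\ge m^p_\zeta$. Since $\dot C^\zeta_k$ is forced to be closed, the same is true of $\alpha$.
\end{proof}

We now come to the reason for introducing patches.

\begin{lemma}[Surgery]\label{surgery} Let $t\in\PP^\xi_k$, and let $e_j\in[\lambda]^{<\theta_j}$ for $j<k$.
\begin{enumerate}
\item The conditions $t[k,\tau]$, where $\dom(\tau_j)=e_j$ for all $j<k$, are predense below $t$ in $\PP^\xi_k$.
\item Suppose that $q\le^*t$ and that each $e_j$ is contained in $a^t_k$. Let $t'$ be obtained from $t$ by changing the functions $f^t_j$, $j<k$, arbitrarily. Let $q'$ be obtained from $q$ by changing the domain and values of each $f^q_j$, $j<k$, only within $e_j$. If $f^{q'}_j\supseteq f^{t'}_j$ for all $j<k$, then $q'\le^*t'$.
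\end{enumerate}
\end{lemma}
\begin{proof} (1) Given $r\le^*t$, extend the functions $f^r_j$, $j<k$, so that they are defined on $e_j$. Let $r'$ be the result, and let $\tau_j:=f^{r'}_j\res e_j$. Then $r'\le^*r\le^*t$, and $r'\le^*t[k,\tau]$ by Remark~\ref{trivia}.

(2) Let $k'\ge k$, and suppose that $\alpha$ is $(\zeta,k',a^t_{k'})$-safe for $q$. It suffices to show that the same holds for $q'$. Let $\sigma$ be a $k'$-patch on $a^t_{k'}$. Apply (1) to $(q'\res\zeta)[k',\sigma]$ and the sets $e_j\cup\dom(\sigma_j)$, where $e_j:=\emptyset$ for $j\ge k$. The resulting patches overwrite all the differences between $q$ and $q'$. So every member of the predense set has the form $(q\res\zeta)[k',\tau]$ for a $k'$-patch $\tau$ on $a^t_{k'}$, and hence it forces $\check\alpha\in\dot C^\zeta_{k'}$.
\end{proof}

The following is the main lemma. Its second clause is our counterpart of property $\mathcal D$ from \cite{partII}.

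\begin{lemma}\label{main} Let $\xi\le\lambda$, $p\in P^\xi$ and $n:=\ell(p)$.
\begin{enumerate}
\item \textup{(Lifting)} Suppose that $k\ge n$, $t\le^*p[k]$, and $\dom(f^t_j)\cap a^p_j=\emptyset$ whenever $n\le j<k$. Then there is $p'\le^*p$ with $p'[k]\le^*t$.
\item \textup{(Diagonalization)} Suppose that $k\ge n$ and that $D$ is dense open in $\PP^\xi_k$. Then there are $p'\le^*p$ and $Y\s D$ of size less than $\theta_k$ such that:
\begin{enumerate}[label=(\roman*)]
\item every $q\le p'$ of length $k$ extends a member of $Y$;
\item for every $k$-patch $\sigma$ on $a^p_k$, $Y$ is predense below $p'[k,\sigma]$ in $\PP^\xi_k$.
\end{enumerate}
\item \textup{(Safe ordinals)} Suppose that $\xi<\lambda$ and $\gamma<\mu$. Then there are $p'\le^*p$ and $\alpha\in(\gamma,\mu)$ such that $\alpha$ is $(\xi,k,a^p_k)$-safe for $p'$ for all $k\ge n$.
\end{enumerate}
\end{lemma}
\begin{proof} By induction on $\xi$. We assume (3) for all $\zeta<\xi$, and we prove the three clauses for $\xi$ in order.

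\smallskip

(1) We use induction on $k-n$, for all $p$ at once. For $k=n$, take $p':=t$.

$\br$ Suppose that $k=n+1$. Let $X:=\{\zeta\in s^p\mid m^p_\zeta=n\}$, so that $|X|<\theta_n$. Let $\bar p$ be obtained from $p$ by raising the delays in $X$ to $n+1$. Let $r_0$ be obtained from $t$ by lowering the length to $n$ and inserting $a^p_n,A^p_n,u^p_n$. By the hypothesis on $f^t_n$, $r_0$ is a condition. We have $r_0[n+1]=t$. Since all the delays of $\bar p$ exceed $n$, it follows from $t\le^*p[n+1]$ that $r_0\le^*\bar p$.

Starting from $r_0$, we build a $\le^*$-decreasing sequence with one step for each $\zeta\in X$, using Lemma~\ref{closed} at limits and at the end. Suppose that the step for $\zeta$ begins with a condition $r$. Apply (3) in $\PP^\zeta$ to $r\res\zeta$ and $\sup(c^r_\zeta)$, and then apply Lemma~\ref{fork}(2). This yields $r^\zeta\le^*r$ whose delay at $\zeta$ is $n$, and for which $\max(c^{r^\zeta}_\zeta)$ is $(\zeta,n,a^p_n)$-safe.

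Let $p'$ be the final condition. Then $p'\le^*\bar p$, and $p'[n+1]\le^*r_0[n+1]=t$ by Lemma~\ref{basic}(1). Every $\zeta\in X$ has delay $n$ in $p'$. So, to see that $p'\le^*p$, it remains to check for $\zeta\in X$ that $\max(c^{p'}_\zeta)$ is $(\zeta,n,a^p_n)$-safe for $p'$. If this ordinal belongs to $c^{r^\zeta}_\zeta$, use Lemma~\ref{basic}(2). Otherwise, use Clause~(c) for $p'\le r^\zeta$.

$\br$ Suppose that $k>n+1$. The previous case, applied to $p[k-1]$, gives $t'\le^*p[k-1]$ with $t'[k]\le^*t$. Obtain $t''$ from $t'$ by removing $a^p_j$ from the domain of $f^{t'}_j$ whenever $n\le j<k-1$. For such $j$, both $f^p_j$ and $f^t_j$ are undefined on $a^p_j$, and $a^p_j\s a^p_{k-1}\s a^t_k$. So Lemma~\ref{surgery}(2) gives $t''\le^*p[k-1]$ and $t''[k]\le^*t$. By the induction hypothesis, there is $p'\le^*p$ with $p'[k-1]\le^*t''$. Then $p'[k]\le^*t''[k]\le^*t$.

\smallskip

(2) Call a $k$-patch $\sigma$ on $a^p_k$ \emph{full} iff $a^p_j\s\dom(\sigma_j)$ whenever $n\le j<k$. List the full patches as $\langle\sigma^i\mid i<\chi\rangle$, where $\chi<\theta_k$. We build a $\le^*$-decreasing sequence $\langle t_i\mid i\le\chi\rangle$, starting with $t_0:=p[k]$ and using Lemma~\ref{closed} at limits.

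Given $t_i$, pick $q\in D$ with $q\le^*t_i[k,\sigma^i]$. Obtain $t_{i+1}$ from $q$ by replacing $f^q_j\res\dom(\sigma^i_j)$ with $f^{t_i}_j\res\dom(\sigma^i_j)$, for each $j<k$. Then $t_{i+1}[k,\sigma^i]=q$, and $t_{i+1}\le^*t_i$ by Lemma~\ref{surgery}(2).

As the patches are full, $f^{t_\chi}_j$ is undefined on $a^p_j$ whenever $n\le j<k$. So (1) gives $p'\le^*p$ with $p'[k]\le^*t_\chi$. By Lemma~\ref{basic}(1), $p'[k,\sigma^i]\le^*t_{i+1}[k,\sigma^i]$ for each $i<\chi$. Thus $Y:=\{p'[k,\sigma^i]\mid i<\chi\}$ is a subset of $D$.

For (i), let $q\le p'$ have length $k$. Let $\tau_j:=f^q_j\res a^p_j$ for $n\le j<k$, and $\tau_j:=\emptyset$ for $j<n$. Then $\tau$ is full, and $q=q[k,\tau]\le p'[k,\tau]$ by Lemma~\ref{basic}(1). For (ii), apply Lemma~\ref{surgery}(1) to $p'[k,\sigma]$, with $e_j:=\dom(\sigma_j)\cup a^p_j$ for $n\le j<k$ and $e_j:=\dom(\sigma_j)$ for $j<n$.

\smallskip

(3) Let $\langle k_i\mid i<\omega\rangle$ list each integer $k\ge n$ infinitely often. Set $p_0:=p$ and $\gamma_0:=\gamma$. Given $p_i$ and $\gamma_i$, apply (2) to $p_i$ and the set of conditions in $\PP^\xi_{k_i}$ that decide $\min(\dot C^\xi_{k_i}\setminus(\gamma_i+1))$. We obtain $p_{i+1}\le^*p_i$ and a set $Y_i$. Let $\gamma_{i+1}<\mu$ lie above all the values decided by members of $Y_i$.

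Let $p'$ be a lower bound of the $p_i$ in $\PP^\xi_n$, and let $\alpha:=\sup_i\gamma_i$. Let $k\ge n$, and let $\sigma$ be a $k$-patch on $a^p_k$. Whenever $k_i=k$, Clause~(ii) shows that $p_{i+1}[k,\sigma]$ forces $\dot C^\xi_k$ to meet $(\gamma_i,\gamma_{i+1})$. By Lemma~\ref{basic}(1), so does $p'[k,\sigma]$. Therefore $p'[k,\sigma]$ forces $\check\alpha\in\dot C^\xi_k$.
\end{proof}

From now on, we write $\PP:=\PP^\lambda$ and $\PP_k:=\PP^\lambda_k$.

\begin{cor}\label{fusion} Let $p\in\PP$, and let $D_k$ be dense open in $\PP_k$ for each $k\ge\ell(p)$. Then there are $p'\le^*p$ and $Y\s\bigcup_kD_k$ of size at most $\kappa$ such that every $q\le p'$ is a direct extension of a member of $Y$. In particular, $q\in D_{\ell(q)}$ for all $q\le p'$.
\end{cor}
\begin{proof} Apply Lemma~\ref{main}(2) for each $k$ in turn, and take a lower bound.
\end{proof}

For $p\in\PP$, $k\ge\ell(p)$ and $x\in\prod_{\ell(p)\le j<k}A^p_j$, regard $x$ as a $k$-patch and write $p{}^\smallfrown x:=p[k,x]$. We call such a condition a \emph{node of $p$}. It is an extension of $p$. If $q\le p$ and $\ell(q)\ge k$, then $q\le p{}^\smallfrown x$, where $x_j:=f^q_j\res a^p_j$. So a generic filter containing $p$ contains exactly one node of $p$ of each length $k\ge\ell(p)$.

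\begin{lemma}\label{cc} The forcing $\PP$ and all of its layers have the $\lambda$-cc.
\end{lemma}
\begin{proof} For a condition $p$, let $d(p)$ be the set of ordinals that occur in $s^p$, in some $a^p_j$ or $\dom(f^p_j)$, or as a second coordinate in the domain of $g^p$ or of some $u^p_j$. Then $|d(p)|\le\kappa$.

As $\lambda$ is inaccessible, among any $\lambda$ many conditions there are two, say $p$ and $q$, that have the same length and agree on $d:=d(p)\cap d(q)$. By this we mean that their components $g,f_j,u_j,a_j,s$ have the same restrictions to $d$, and that $c_\zeta$ and $m_\zeta$ are the same for $\zeta\in s^p\cap d$. Take the coordinatewise union, letting $A_j$ consist of the injections $x:a^p_j\cup a^q_j\rightarrow\kappa_j$ with $x\res a^p_j\in A^p_j$ and $x\res a^q_j\in A^q_j$. The result is a condition. It directly extends both $p$ and $q$, since Clause~(c) is vacuous.
\end{proof}

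For the rest of the paper, $G$ is $\PP$-generic over $V$.

\begin{lemma}\label{cardinals}\hfill
\begin{enumerate}
\item $\PP$ adds no bounded subsets of $\kappa$.
\item No regular cardinal of $V$ above $\kappa$ has cofinality less than $\kappa$ in $V[G]$. In particular, $\mu$ is preserved, and $V$ and $V[G]$ have the same ordinals of cofinality $\chi$ for each $\chi<\kappa$.
\item In $V[G]$, $2^\kappa=\lambda=\mu^+$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) By Lemma~\ref{closed}, it suffices to show that every $p$ has a direct extension deciding a given sentence $\varphi$. Let $D_k$ be the set of $q\in\PP_k$ that either decide $\varphi$ in $\PP$ or have no direct extension that does. Let $p'$ be given by Corollary~\ref{fusion}. Color each $x$ according to whether $p'{}^\smallfrown x$ forces $\varphi$, forces $\neg\varphi$, or does neither. Let $p''\le^*p'$ be given by Lemma~\ref{homog}.

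Some $q\le p''$ decides $\varphi$, say positively. Let $k:=\ell(q)$. Then $q\le^*p'{}^\smallfrown x$ for some $x\in\prod_{\ell(p)\le j<k}A^{p''}_j$. Since $p'{}^\smallfrown x\in D_k$, this node forces $\varphi$. By homogeneity, the same holds for every $x$ in that product. Every extension of $p''$ is compatible with one of these nodes, so $p''$ forces $\varphi$.

(2) Let $\dot\alpha$ be a name for an ordinal, and define $D_k$ as above with $\dot\alpha$ in place of $\varphi$. Let $p'$ and $Y$ be given by Corollary~\ref{fusion}. Any value that an extension of $p'$ decides for $\dot\alpha$ is decided by a member of $Y$. So $p'$ forces $\dot\alpha$ into a set from $V$ of size at most $\kappa$. Now let $\chi<\kappa$, and work below a condition $p$ with $\theta_{\ell(p)}>\chi$. By Lemma~\ref{closed}, every set of $\chi$ many ordinals in $V[G]$ is covered by a set from $V$ of size at most $\kappa$. The first assertion follows. The others follow from it and (1), as $\kappa$ is singular.

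(3) By Lemma~\ref{cc}, $\lambda$ remains regular. The components $g^p$, $p\in G$, collapse all cardinals between $\mu$ and $\lambda$. As $|\PP|=\lambda$, counting names gives $2^\kappa\le\lambda$.

Let $F_j:=\bigcup_{p\in G}f^p_j$ and $Z:=\bigcup_{p\in G}a^p_{\ell(p)}$. Any ordinal outside $d(p)$ can be added to all the sets $a^p_j$, so $Z$ is cofinal in $\lambda$. Given distinct $\xi,\eta\in Z$, pick $p\in G$ with $\xi,\eta\in a^p_{\ell(p)}$. For every $j\ge\ell(p)$, the function $F_j\res a^p_j$ belongs to $A^p_j$, and hence $F_j(\xi)\neq F_j(\eta)$. Thus $\kappa^{\aleph_0}\ge\lambda$.
\end{proof}

It remains to verify Clause~(iii) of Goal~\ref{goal}.

\begin{lemma}\label{capture} Let $\nu>\kappa$ be regular in $V[G]$. Suppose that $\langle\dot C_k\mid k<\omega\rangle\in V$, where each $\dot C_k$ is a $\PP_k$-name for a club in $\nu$. Then $V[G]$ contains a club $E\s\nu$ with the following property. For every $\alpha\in E$, there are $q\in G$ and $n<\omega$ such that every $r\le q$ of length $k\ge n$ forces in $\PP_k$ that $\check\alpha\in\dot C_k$.
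\end{lemma}
\begin{proof} If $\nu\ge\lambda$, then by Lemma~\ref{cc}, each $\dot C_k$ is forced to contain a fixed club from $V$. Let $E$ be the intersection of these clubs.

Otherwise, $\nu=\mu$. We may assume that the $\dot C_k$ are nice names. By Lemmas \ref{cc} and \ref{fork}(1), their sequence belongs to $H_\lambda$, and for all large $\zeta<\lambda$, each $\dot C_k$ is a $\PP^\zeta_k$-name for a club in $\mu$. So there is $\zeta<\lambda$ such that $\dot C^\zeta_k=\dot C_k$ for all $k$.

By genericity, there is $p\in G$ with $\zeta\in s^p$. Let
$$E:=\bigcup\{c^q_\zeta\setminus c^p_\zeta\mid q\in G,\ q\le p\}.$$
By Lemmas \ref{main}(3) and \ref{fork}(2), $E$ is unbounded in $\mu$, and hence it is a club. Let $\alpha\in E$, as witnessed by $q$. By Definition~\ref{order}(c), $(q\res\zeta)[k]$ forces $\check\alpha\in\dot C_k$ for all large $k$. If $r\le q$ has length $k$, then $r\le^*r\res\zeta\le^*(q\res\zeta)[k]$ by Lemma~\ref{basic}(1).
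\end{proof}

\section{The application}\label{secapplication}

\subsection{Traces}
For a $\PP$-name $\dot S$ for a subset of $\nu$, the \emph{$k^{th}$ trace} of $\dot S$ is the $\PP_k$-name
$$\dot S^k:=\{(\check\alpha,q)\mid\alpha<\nu,\ q\in\PP_k,\ q\forces_\PP\check\alpha\in\dot S\}.$$

\begin{lemma}\label{small} Suppose that $H$ is $\PP_k$-generic over $V$, $q\in H$ and $\chi<\theta_k$. Suppose also that $\langle(\alpha_i,\dot S_i)\mid i<\chi\rangle\in V[H]$ and that $\alpha_i\in(\dot S^k_i)_H$ for all $i<\chi$. Then this sequence belongs to $V$, and some $r\le^*q$ forces in $\PP$ that $\check\alpha_i\in\dot S_i$ for all $i<\chi$.
\end{lemma}
\begin{proof} Pick a directed subset of $H$ of size less than $\theta_k$ that contains $q$ and a witness for each $i<\chi$. By Lemma~\ref{closed}, both this set and the sequence belong to $V$, and the set has a lower bound.
\end{proof}

\begin{lemma}\label{traces} Let $\nu>\kappa$ be regular in $V[G]$. Let $\langle\dot S_i\mid i<\kappa\rangle\in V$ be a sequence of $\PP$-names such that each $(\dot S_i)_G$ is stationary in $\nu$. Then there are $p\in G$ and, in $V[G]$, a sequence of sets $I_k\s\aleph_k$, for $k\ge\ell(p)$, such that:
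\begin{enumerate}
\item if $q\in G$ extends $p$ and has length $k$, then $q$ forces in $\PP_k$ that $\dot S^k_i$ is stationary in $\nu$ for all $i\in I_k$;
\item every $i<\kappa$ belongs to $I_k$ for all large $k$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $\dot I_k$ be a $\PP_k$-name for the set of $i<\aleph_k$ for which $\dot S^k_i$ is stationary in $\nu$. Recall that $\aleph_k<\theta_k$. By Lemma~\ref{closed}, the conditions deciding $\dot I_k$ are dense open in $\PP_k$, and $\PP_k$ forces that $\cf(\nu)\ge\theta_k$. So there is a $\PP_k$-name $\dot C_k$ for a club in $\nu$ that is disjoint from $\dot S^k_i$ for all $i\in\aleph_k\setminus\dot I_k$.

By Corollary~\ref{fusion} and genericity, there is $p\in G$ such that, for each $k$, all of its extensions of length $k$ decide $\dot I_k$ in $\PP_k$. Let $I_k$ be the value decided by the node of $p$ of length $k$ that belongs to $G$. Every $q$ as in (1) directly extends this node, so (1) holds.

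For (2), let $E$ be given by Lemma~\ref{capture}, and pick $\alpha\in E\cap(\dot S_i)_G$. Let $q\in G$ and $n<\omega$ be given by that lemma for $\alpha$. We may assume that $q\le p$, that $q\forces_\PP\check\alpha\in\dot S_i$, that $n\ge\ell(q)$, and that $i<\aleph_n$. Let $k\ge n$, and let $r\in G$ be a node of $q$ of length $k$. In $\PP_k$, $r$ forces both $\check\alpha\in\dot C_k\cap\dot S^k_i$ and $\dot I_k=\check I_k$. Hence $i\in I_k$.
\end{proof}

\subsection{Proof of the Main Theorem}
By Lemma~\ref{ground}, it is enough to verify the three clauses in $V[G]$. Clause~(1) follows from Setup~\ref{setup}(A) and Lemma~\ref{cardinals}. The remaining two are the next two theorems.

\begin{theorem} In $V[G]$, for every regular $\nu\ge\omega_2$, every family of at most $\aleph_\omega$ many stationary subsets of $E^\nu_\omega$ is the union of an increasing $\omega$-sequence of Friedman families.
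\end{theorem}
\begin{proof} If $\nu<\kappa$, then the whole family is a Friedman family, by Fact~\ref{mmfact}(1) and Lemma~\ref{cardinals}(1). So assume that $\nu>\kappa$. Write the family as $\{(\dot S_i)_G\mid i<\kappa\}$, and let $p$ and $\langle I_k\mid k\ge\ell(p)\rangle$ be given by Lemma~\ref{traces}. By Lemma~\ref{cardinals}(2), we may assume that $p$ forces each $\dot S_i$ to be a subset of $(E^\nu_\omega)^V$. For $m\ge\ell(p)$, let
$$J_m:=\bigcap_{k\ge m}I_k\quad\text{and}\quad\mathcal S_m:=\{(\dot S_i)_G\mid i\in J_m\}.$$
The families $\mathcal S_m$ increase with $m$, and by Lemma~\ref{traces}(2), they exhaust the given family. We claim that each $\mathcal S_m$ is a Friedman family.

Let $\langle i_n\mid n<\omega\rangle$ be a sequence from $J_m$, and let $\langle D_n\mid n<\omega\rangle$ be a partition of $\omega_1$ into stationary sets. Both belong to $V$, by Lemma~\ref{cardinals}(1). Towards a contradiction, suppose that some $q\in G$ forces that there is no normal $h:\omega_1\rightarrow\nu$ with $h[D_n]\s\dot S_{i_n}$ for all $n$. We may assume that $q\le p$ and that $k:=\ell(q)\ge m$. By Lemma~\ref{traces}(1), $q$ forces in $\PP_k$ that every $\dot S^k_{i_n}$ is stationary.

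Let $H$ be $\PP_k$-generic over $V$ with $q\in H$, and work in $V[H]$. By Lemma~\ref{closed} and Fact~\ref{mmfact}(2), $\mm$ holds, each $D_n$ is stationary, and $\nu':=\cf(\nu)$ is at least $\omega_2$. Fix a normal cofinal map $e:\nu'\rightarrow\nu$. For each $n<\omega$, the set
$$T_n:=\{\beta\in E^{\nu'}_\omega\mid e(\beta)\in(\dot S^k_{i_n})_H\}$$
is stationary in $\nu'$. By Fact~\ref{mmfact}(1), there is a normal $h':\omega_1\rightarrow\nu'$ with $h'[D_n]\s T_n$ for all $n$. Let $h:=e\circ h'$. By Lemma~\ref{small}, $h$ belongs to $V$, and some $r\le^*q$ forces in $\PP$ that $h[D_n]\s\dot S_{i_n}$ for all $n$. This contradicts the choice of $q$.
\end{proof}

\begin{theorem} In $V[G]$, every finite family of stationary subsets of $\aleph_{\omega+1}$ reflects simultaneously.
\end{theorem}
\begin{proof} Write the family as $\{(\dot S_i)_G\mid i<l\}$, where $l<\omega$. By shrinking the sets, we may assume that all of them are contained in $E^\mu_{\le\kappa_n}$ for a single $n<\omega$. Towards a contradiction, suppose that $q\in G$ forces this containment, and also forces that the family does not reflect simultaneously. By Lemma~\ref{traces}, we may assume that $k:=\ell(q)>n$ and that $q$ forces in $\PP_k$ that every $\dot S^k_i$ is stationary.

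Let $H$ be $\PP_k$-generic over $V$ with $q\in H$. The components $u^r_k$, $r\in H$, collapse $\mu$ to $\theta_k$. So in $V[H]$ there is a normal cofinal map $e:\theta_k\rightarrow\mu$. Apply Setup~\ref{setup}(C) to the sets of limit ordinals that $e$ maps into the traces. We obtain $\beta<\theta_k$ of uncountable cofinality such that each of the sets $B_i:=(\dot S^k_i)_H\cap e[\beta]$ is stationary in $e(\beta)$.

By Lemma~\ref{small}, the sets $B_i$ belong to $V$, and some $r\le^*q$ forces in $\PP$ that $\check B_i\s\dot S_i$ for all $i<l$. Since $\cf^V(e(\beta))<\kappa$, Lemma~\ref{cardinals}(1) shows that $\PP$ preserves the stationarity of each $B_i$ in $e(\beta)$. So $r$ forces that the family reflects simultaneously, which is a contradiction.
\end{proof}

Finally, a finite family that is an increasing union of Friedman families is itself a Friedman family. Hence the Corollary follows from Clauses (1) and (2) of the Main Theorem.

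\begin{thebibliography}{BHU24}

\bibitem[BHU24]{BHU}
Omer Ben-Neria, Yair Hayut, and Spencer Unger.
\newblock Stationary reflection and the failure of the SCH.
\newblock {\em J. Symb. Log.}, 89(1):1--26, 2024.

\bibitem[BS24]{BS}
Tom Benhamou and Dima Sinapova.
\newblock Stationary reflection and the failure of SCH at $\aleph_{\omega_1}$.
\newblock arXiv:2411.09048, 2024.

\bibitem[Cum10]{Cum}
James Cummings.
\newblock Iterated forcing and elementary embeddings.
\newblock In {\em Handbook of set theory}, pages 775--883. Springer, Dordrecht, 2010.

\bibitem[FJ98]{FJ}
Qi Feng and Thomas Jech.
\newblock Projective stationary sets and a strong reflection principle.
\newblock {\em J. London Math. Soc.}, 58(2):271--283, 1998.

\bibitem[FMS88]{FMS}
Matthew Foreman, Menachem Magidor, and Saharon Shelah.
\newblock Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I.
\newblock {\em Ann. of Math.}, 127(1):1--47, 1988.

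\bibitem[Fri74]{Friedman}
Harvey Friedman.
\newblock On closed sets of ordinals.
\newblock {\em Proc. Amer. Math. Soc.}, 43:190--192, 1974.

\bibitem[GJM78]{GJM}
Fred Galvin, Thomas Jech, and Menachem Magidor.
\newblock An ideal game.
\newblock {\em J. Symbolic Logic}, 43(2):284--292, 1978.

\bibitem[Git22]{Gitik}
Moti Gitik.
\newblock Reflection and not SCH with overlapping extenders.
\newblock {\em Arch. Math. Logic}, 61:591--597, 2022.

\bibitem[GM94]{GM}
Moti Gitik and Menachem Magidor.
\newblock Extender based forcings.
\newblock {\em J. Symbolic Logic}, 59(2):445--460, 1994.

\bibitem[Jak24]{Jakob}
Hannes Jakob.
\newblock On Friedman's property.
\newblock arXiv:2411.01478, 2024.

\bibitem[Kan03]{Kan}
Akihiro Kanamori.
\newblock {\em The higher infinite}.
\newblock Springer, Berlin, second edition, 2003.

\bibitem[Lar00]{Larson}
Paul Larson.
\newblock Separating stationary reflection principles.
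\newblock {\em J. Symbolic Logic}, 65(1):247--258, 2000.

\bibitem[Mag82]{Mag}
Menachem Magidor.
\newblock Reflecting stationary sets.
\newblock {\em J. Symbolic Logic}, 47(4):755--771, 1982.

\bibitem[Mer07]{Mer}
Carmi Merimovich.
\newblock Prikry on extenders, revisited.
\newblock {\em Israel J. Math.}, 160:253--280, 2007.

\bibitem[PRS21]{partI}
Alejandro Poveda, Assaf Rinot, and Dima Sinapova.
\newblock Sigma-Prikry forcing I: The axioms.
\newblock {\em Canad. J. Math.}, 73(5):1205--1238, 2021.

\bibitem[PRS22]{partII}
Alejandro Poveda, Assaf Rinot, and Dima Sinapova.
\newblock Sigma-Prikry forcing II: Iteration scheme.
\newblock {\em J. Math. Log.}, 22(3):2150019, 2022.

\bibitem[PRS23]{partIII}
Alejandro Poveda, Assaf Rinot, and Dima Sinapova.
\newblock Sigma-Prikry forcing III: Down to $\aleph_\omega$.
\newblock {\em Adv. Math.}, 435:109377, 2023.

\bibitem[SV15]{SV}
Hiroshi Sakai and Boban Veli\v{c}kovi\'c.
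\newblock Stationary reflection principles and two cardinal tree properties.
\newblock {\em J. Inst. Math. Jussieu}, 14(1):69--85, 2015.

\bibitem[Sha05]{AS}
Assaf Sharon.
\newblock {\em Weak squares, scales, stationary reflection and the failure of SCH}.
\newblock Ph.D. thesis, Tel Aviv University, 2005.

\bibitem[She91]{Sh351}
Saharon Shelah.
\newblock Reflecting stationary sets and successors of singular cardinals.
\newblock {\em Arch. Math. Logic}, 31(1):25--53, 1991.

\bibitem[She08]{Sh794}
Saharon Shelah.
\newblock Reflection implies SCH.
\newblock {\em Fund. Math.}, 198(2):95--111, 2008.

\bibitem[Via06]{Viale}
Matteo Viale.
\newblock The proper forcing axiom and the singular cardinal hypothesis.
\newblock {\em J. Symbolic Logic}, 71(2):473--479, 2006.

\end{thebibliography}
\end{document}
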